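\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\xb}{\bar{\bm x}}
\newcommand{\yb}{\bar{\bm y}}
\newcommand{\yh}{\hat{\bm y}}
\newcommand{\yc}{\check{\bm y}}

\title[Higher spin partition functions beyond the combinatorial point]{Higher spin domain wall partition functions and Macdonald polynomials beyond the combinatorial point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fonseca and Balogh showed that the domain wall partition function of the spin $\ell/2$ $6$-vertex model is a staircase Macdonald polynomial at the value $q=e^{2\pi i/(2\ell+1)}$ of the crossing parameter.

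We construct a polynomial with two free parameters $(Q,t)$ which gives the higher spin partition function for arbitrary $q$, and gives a staircase Macdonald polynomial along the whole of every wheel curve $t^{p+1}Q^{r-1}=1$. Their theorem describes one point where these two specializations meet. We deduce that, at every root of unity and for arbitrary spins, the partition function is a single Schur polynomial up to explicit linear factors. We also determine all $q$ for which the equal spin partition function is fully symmetric.
\end{abstract}

\maketitle

\section*{Introduction}

Domain wall boundary conditions for the $6$-vertex model go back to Korepin~\cite{Kor}, and Izergin~\cite{Iz} expressed the resulting partition function as a determinant. It is a polynomial in two sets of spectral parameters, symmetric in each set, and it depends on a crossing parameter $q$. Kuperberg~\cite{Kup} used the value $q=e^{2\pi i/3}$ to count alternating sign matrices. At this value, Okada~\cite{Oka} and Stroganov~\cite{Str} identified the partition function with a staircase Schur polynomial in the union of the two sets.

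Fusion~\cite{KRS} produces a model of spin $\ell/2$, whose partition function was computed by Caradoc, Foda and Kitanine~\cite{CFK}. Fonseca and Balogh~\cite{FB} proved that at the \emph{combinatorial point} $q=e^{2\pi i/(2\ell+1)}$ it is the Macdonald polynomial, with parameters $(Q,t)=(q^2,q)$, of a staircase with steps $2\times\ell$. We know of no later strengthening of their theorem, and it is our starting point.

\medskip

Both sides of that identity belong to larger families. The partition function makes sense for arbitrary $q$ and for unequal spins. The Macdonald polynomial of a staircase with steps $p\times r$ satisfies the wheel condition of Feigin, Jimbo, Miwa and Mukhin~\cite{FJMM} along a whole curve $t^{p+1}Q^{r-1}=1$. The theorem of~\cite{FB} compares the two families at one point, and only for $p=2$.

Our aim is to relate the entire families. We apply the $r$-th power of a Macdonald operator to the Cauchy kernel and obtain a polynomial $\Phi$ in which $Q$ and $t$ are free. The main result, Theorem~\ref{thm:main}, states that, up to explicit factors,
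\begin{itemize}
\item on the curve $(Q,t)=(q^{-2},q^{2r})$, $\Phi$ is the higher spin partition function;
\item on each wheel curve, $\Phi$ is the staircase Macdonald polynomial.
\end{itemize}
The second statement is a Rodrigues-type formula for all these staircase polynomials. Where the curves cross, the staircase with steps $p\times r$ is a domain wall partition function, for every $p\geq2$ (Theorem~\ref{thm:points}). The case $p=2$ is the theorem of Fonseca and Balogh. The main result also extends the Okada--Stroganov formula to every root of unity and arbitrary spins (Theorem~\ref{thm:schur}), which explains the full symmetry that was left unexplained in~\cite[Section~5.3]{FB}. Finally, the original statement cannot be extended word for word: the equal spin partition function is a nonzero symmetric polynomial only when $q$ is a primitive $(2\ell+1)$-th root of unity (Theorem~\ref{thm:converse}).

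\medskip

Several ingredients come from earlier work. That \emph{one} application of the Macdonald operator to the Cauchy kernel produces the Izergin determinant is due to Kirillov and Noumi~\cite{KN} and Warnaar~\cite{War}; see also Lascoux~\cite{Las}. Rains~\cite{Rai} obtained an elliptic version from the difference equation of his interpolation kernel. The strategy of identifying two polynomials through their common zeros and a uniqueness lemma is that of~\cite{FB}.

\subsection*{Outline of the paper}

Section~\ref{sec:review} recalls the model. Section~\ref{sec:deform} defines $\Phi$ and establishes its properties for all $Q$ and $t$. In Section~\ref{sec:main} we state the main result, collect the facts needed about the wheel condition, and give the proof. Section~\ref{sec:roots} treats roots of unity. The uniqueness lemma is proved in the appendix.

\section{Review of the higher spin $6$-vertex model}\label{sec:review}

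\subsection{The partition function}

We keep the conventions of~\cite{FB}. The vertex in row $i$ and column $j$ of an $M\times M$ grid has weight $qx-q^{-1}y$, $x-y$ or $(q-q^{-1})\sqrt{xy}$, according to its type, where $(x,y)=(x_i,qy_j)$. Throughout the paper $q\neq0,\pm1$, so that the weights are defined and the third is nonzero. Up to a sign, a monomial and a power of $q-q^{-1}$, the domain wall partition function is~\cite{Kor,Iz}
\begin{equation}\label{eq:IK}
\cZ_M(\bm x,\bm y)=\frac{\prod_{i,j}(x_i-qy_j)(x_i-q^{-1}y_j)}{\Delta(\bm x)\Delta(\bm y)}
\det\left(\frac1{(x_i-qy_j)(x_i-q^{-1}y_j)}\right)_{i,j=1}^M ,
\end{equation}
where $\Delta(\bm x)=\prod_{i<j}(x_i-x_j)$.

\subsection{Fusion}

Take $m$ rows of spins $k_1/2,\dots,k_m/2$ and $n$ columns of spins $\ell_1/2,\dots,\ell_n/2$. Here $k_i$ and $\ell_j$ are positive integers with $\sum k_i=\sum\ell_j=M$. Fusion replaces each line by a string of spin $1/2$ lines, with spectral parameters
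\[
\xb=(q^{2a}x_i)_{1\le i\le m,\;0\le a<k_i}\ ,\qquad
\yb=(q^{2a}y_j)_{1\le j\le n,\;0\le a<\ell_j}\ .
\]
As in~\cite{CFK,FB}, the partition function of the fused model is $\cZ_M(\xb,\yb)$. We define the reduced partition function by
\begin{equation}\label{eq:reduced}
\cZ_{\bm k,\bm\ell}(\bm x,\bm y)=
\frac{\cZ_M(\xb,\yb)}{\prod_{\xi\in\xb}\prod_{j=1}^n\prod_{a=1}^{\ell_j-1}(\xi-q^{2a-1}y_j)}\ .
\end{equation}
It is a polynomial, see~\eqref{eq:Z-Phi1} below. When $m=n$ and all $k_i$ and $\ell_j$ are equal to $\ell$, it is the function $\cZ_{n,\ell}$ of~\cite{FB}.

\subsection{The combinatorial point}

We write $(a;Q)_r=\prod_{s=0}^{r-1}(1-aQ^s)$ and $[\ell]_\tau!=(\tau;\tau)_\ell/(1-\tau)^\ell$. The staircase with $n$ steps $p\times r$ is $r\delta_n^p$, where
\[
\delta_n^p=(\underbrace{n-1,\dots,n-1}_p,\dots,\underbrace{1,\dots,1}_p,\underbrace{0,\dots,0}_p)\ .
\]
The theorem of Fonseca and Balogh states that
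\begin{equation}\label{eq:FB}
\cZ_{n,\ell}(\bm x,\bm y)=\gamma_{n,\ell}\,P_{\ell\delta_n^2}(\bm x,\bm y;q^2,q)
\end{equation}
for $q=e^{2\pi i/(2\ell+1)}$, with a nonzero constant $\gamma_{n,\ell}$. The Macdonald polynomial is first restricted to the wheel curve and then evaluated at the given point. We do not assume~\eqref{eq:FB}; it is recovered in Corollary~\ref{cor:FB}.

\section{A two-parameter deformation of the partition function}\label{sec:deform}

In this section $Q$ and $t$ are independent indeterminates unless stated otherwise.

\subsection{Powers of a Macdonald operator}

We use the following facts from \cite[Chapter~VI, Sections~3 and~4]{Mac}. Let $\bm v=(v_1,\dots,v_L)$. For $I\subset\{1,\dots,L\}$, let $T_I$ multiply the variables $v_i$, $i\in I$, by $Q$. The operator
\[
D(X)=\sum_{I}X^{|I|}A_I(\bm v)\,T_I\ ,\qquad
A_I(\bm v)=t^{\binom{|I|}2}\prod_{i\in I,\ j\notin I}\frac{tv_i-v_j}{v_i-v_j}\ ,
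\]
acts on the monomial symmetric polynomials $m_\lambda$ triangularly in the dominance order, with coefficients polynomial in $X,Q,t$. Its eigenfunctions are the Macdonald polynomials $P_\lambda(\bm v;Q,t)=m_\lambda+\sum_{\nu<\lambda}u_{\lambda\nu}m_\nu$, with eigenvalues
\[
d_\lambda(X)=\prod_{i=1}^L(1+XQ^{\lambda_i}t^{L-i})\ .
\]
They are unchanged under $(Q,t)\mapsto(Q^{-1},t^{-1})$, and $P_{\lambda+(1^L)}=v_1\cdots v_LP_\lambda$. The Cauchy identity reads
\[
\Pi(\bm x,\bm v):=\prod_{i,j=1}^L\frac{(tv_j/x_i;Q)_\infty}{(v_j/x_i;Q)_\infty}
=\sum_\lambda b_\lambda P_\lambda(\bm x^{-1})P_\lambda(\bm v)\ ,\qquad b_\lambda\in\mathbb Q(Q,t)\ .
\]
We regard $\Pi$ as an invertible formal power series in the $x_i^{-1}$, with coefficients in $\mathbb Q(Q,t)[\bm v]$.

\begin{defi}
Let $\cD=(v_1\cdots v_L)^{-1}D(-1)$. For $r\geq1$ set
\begin{equation}\label{eq:F}
F_{L,r}(\bm x,\bm v)=\prod_{i,j=1}^L\prod_{s=0}^{r-1}(x_i-tQ^sv_j)\cdot\frac{\cD^r\,\Pi(\bm x,\bm v)}{\Pi(\bm x,\bm v)}\ .
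\end{equation}
\end{defi}

The operator $\cD$ annihilates $P_\lambda$ if $\lambda_L=0$, and sends it to $d_\lambda(-1)P_{\lambda-(1^L)}$ otherwise. Hence
\begin{equation}\label{eq:series}
\cD^r\Pi=\sum_{\lambda:\ \lambda_L\geq r}b_\lambda\prod_{i=1}^L\prod_{s=0}^{r-1}(1-Q^{\lambda_i-s}t^{L-i})\,P_\lambda(\bm x^{-1})P_{\lambda-(r^L)}(\bm v)\ .
\end{equation}
There is also a finite expansion. Put $B_I=(-1)^{|I|}A_I/(v_1\cdots v_L)$. For $\bm a\in\{0,\dots,r\}^L$, the coefficient in $\cD^r$ of the shift $v_j\mapsto Q^{a_j}v_j$ is
\begin{equation}\label{eq:C}
C_{\bm a}(\bm v)=\sum B_{I_1}(\bm v)\,B_{I_2}(T_{I_1}\bm v)\cdots B_{I_r}(T_{I_{r-1}}\cdots T_{I_1}\bm v)\ ,
\end{equation}
where the sum runs over the sequences $(I_1,\dots,I_r)$ in which each $j$ occurs $a_j$ times. In particular $C_{\bm0}=(v_1\cdots v_L)^{-r}$. This shift multiplies $\Pi$ by $\prod_{i,j}\prod_{s<a_j}(x_i-Q^sv_j)/(x_i-tQ^sv_j)$, so
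\begin{equation}\label{eq:finite}
F_{L,r}(\bm x,\bm v)=\sum_{\bm a}C_{\bm a}(\bm v)\prod_{i,j=1}^L\ \prod_{s=0}^{a_j-1}(x_i-Q^sv_j)\prod_{s=a_j}^{r-1}(x_i-tQ^sv_j)\ .
\end{equation}

\begin{lemma}\label{lem:F}
The function $F_{L,r}$ lies in $\mathbb Z[Q^{\pm1},t][\bm x,\bm v]$. It is symmetric in $\bm x$ and has degree at most $r(L-1)$ in each $x_i$.
\end{lemma}

\begin{proof}
By~\eqref{eq:finite} it is a symmetric polynomial in $\bm x$. Every term of~\eqref{eq:series} is divisible by $(x_1\cdots x_L)^{-r}$. Hence $F_{L,r}$ is $(x_1\cdots x_L)^{r(L-1)}$ times a power series in the $x_i^{-1}$ whose coefficients are polynomials in $\bm v$. This gives the degree bound and polynomiality in $\bm v$. The denominators in~\eqref{eq:finite} are products of powers of $Q$ and of the monic linear forms $v_i$ and $v_i-Q^sv_j$. Exact division by these keeps the coefficients in $\mathbb Z[Q^{\pm1},t]$.
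\end{proof}

\subsection{Specialization to strings}

Let $\bm h=(h_1,\dots,h_n)$ be positive integers with sum $L$, and let $\bm y=(y_1,\dots,y_n)$. Put
\[
\yh=(t^\alpha y_j)_{1\le j\le n,\;0\le\alpha<h_j}\ ,\qquad w_j=t^{h_j}y_j\ ,\qquad
g_\alpha(u,w)=\prod_{s=0}^{r-1}(t^{-\alpha}u-Q^sw)\ .
\]

\begin{defi}
For $\bm x=(x_1,\dots,x_L)$ set
\begin{equation}\label{eq:Phi}
\Phi_{r,\bm h}(\bm x,\bm y;Q,t)=\frac{F_{L,r}(\bm x,\yh)}{\prod_{i=1}^L\prod_{j=1}^n\prod_{\alpha=1}^{h_j-1}\prod_{s=0}^{r-1}(x_i-t^\alpha Q^sy_j)}\ .
\end{equation}
\end{defi}

Thus $\Phi_{r,(1^n)}=F_{n,r}$. By~\eqref{eq:finite}, $\Phi_{1,\bm h}$ does not depend on $Q$.

\begin{defi}\label{def:V}
Let $Q,t$ be nonzero elements of a field $\mathbb K$ and let $\bm y$ be indeterminates. A \emph{chain at $y_j$} is a sequence
\[
Q^{b_0}y_j,\ tQ^{b_1}y_j,\ \dots,\ t^{h_j}Q^{b_{h_j}}y_j\qquad\text{with}\quad 0\le b_0\le b_1\le\dots\le b_{h_j}<r\ .
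\]
The vector space $V_{r,\bm h}$ consists of the polynomials $G\in\mathbb K(\bm y)[x_1,\dots,x_L]$ such that
\begin{enumerate}
\item[(i)] $G$ is symmetric,
\item[(ii)] $G$ has degree at most $r(n-1)$ in each variable,
\item[(iii)] for each $j$, $G$ vanishes whenever $h_j+1$ of its variables form a chain at $y_j$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:Phi}
The function $\Phi_{r,\bm h}$ lies in $\mathbb Z[Q^{\pm1},t][\bm x,\bm y]$. For all nonzero values of $Q$ and $t$ it belongs to $V_{r,\bm h}$, and
\begin{equation}\label{eq:value}
\Phi_{r,\bm h}(\yh,\bm y)=\prod_{u\in\yh}\Bigl(u^{-r}\prod_{j=1}^n\prod_{s=0}^{r-1}(u-Q^sw_j)\Bigr)
=c_{r,\bm h}\prod_{i\neq j}\prod_{\alpha=1}^{h_i}g_\alpha(w_i,w_j)\ ,
\end{equation}
where $c_{r,\bm h}=\prod_{j=1}^n\prod_{\alpha=1}^{h_j}(t^\alpha;Q)_r$.
\end{prop}

\begin{proof}
We work with indeterminate $Q,t$. Once $\Phi_{r,\bm h}$ is known to be a polynomial, the other assertions are polynomial identities and can be specialized.

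No denominator in~\eqref{eq:C} vanishes at $\bm v=\yh$. Suppose that $v_{j'}=tv_j$ and $a_j>a_{j'}$. In any term of~\eqref{eq:C}, consider the first step after which $v_j$ has been shifted more often than $v_{j'}$. Just before this step the relation $v_{j'}=tv_j$ holds, and the set $I$ of this step contains $j$ but not $j'$. The corresponding factor $B_I$ is therefore zero. Write $a_{j,\alpha}$ for the entry of $\bm a$ belonging to $t^\alpha y_j$. We have shown that only those $\bm a$ with $a_{j,0}\le a_{j,1}\le\dots\le a_{j,h_j-1}$ for all $j$ contribute to~\eqref{eq:finite}.

For such $\bm a$ let $e_j(s)=\#\{\alpha: a_{j,\alpha}\le s\}$. This is a weakly increasing function of $s$ with values in $\{0,\dots,h_j\}$. Fix $i,j,s$ and write $e=e_j(s)$. The $j$-th string contributes the factors $x_i-t^\beta Q^sy_j$ for $\beta=1,\dots,e$ and for $\beta=e,\dots,h_j-1$. As a multiset, these exponents are $1,\dots,h_j-1$ together with $e$. Consequently
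\begin{equation}\label{eq:Phi-sum}
\Phi_{r,\bm h}=\sum_{\bm a}C_{\bm a}(\yh)\prod_{i=1}^L\prod_{j=1}^n\prod_{s=0}^{r-1}\bigl(x_i-t^{e_j(s)}Q^sy_j\bigr)\ .
\end{equation}
So the division in~\eqref{eq:Phi} is exact. The divisor is a product of monic polynomials of degree $r(L-n)$, one in each $x_i$. Lemma~\ref{lem:F} now gives the first assertion, as well as (i) and (ii).

Take a chain at $y_j$ and a term of~\eqref{eq:Phi-sum}. The map $\alpha\mapsto e_j(b_\alpha)$ is a weakly increasing map of $\{0,\dots,h_j\}$ to itself, so it has a fixed point $\alpha$. The factor with $s=b_\alpha$ then vanishes at $x_i=t^\alpha Q^{b_\alpha}y_j$. This proves (iii).

At $\bm x=\yh$, one of the factors with $s=0$ vanishes unless $e_j(0)=h_j$ for every $j$, that is, unless $\bm a=\bm0$. This gives the first form of~\eqref{eq:value}. For the second, write $u=t^{-\alpha}w_i$ with $1\le\alpha\le h_i$ and separate the factors with $j=i$.
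\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that
\begin{equation}\label{eq:nondeg}
t^\alpha Q^s\neq1\qquad\text{for}\quad 0\le\alpha\le\max_jh_j\ ,\quad 1\le s\le r-1\ .
\end{equation}
If $G\in V_{r,\bm h}$ and $G(\yh)=0$, then $G=0$. In particular $\dim V_{r,\bm h}\le1$.
\end{lemma}

This lemma is proved in Appendix~\ref{app:unique}. Note that~\eqref{eq:nondeg} is empty for $r=1$.

\section{The wheel curves}\label{sec:main}

\subsection{The main result}

Let $p,r\geq1$ and $d=\gcd(p+1,r-1)$. The \emph{wheel curve} is
\[
\cC_{p,r}=\bigl\{(Q,t)\in(\mathbb C^*)^2:\ t^{(p+1)/d}Q^{(r-1)/d}\text{ is a primitive $d$-th root of unity}\bigr\}\ .
\]
For $r\ge2$ its components are the specializations of~\cite{FJMM}. For $r=1$, $t$ is a primitive $(p+1)$-th root of unity and $Q$ is free. An identity \emph{on} $\cC_{p,r}$ is an identity over the function field of each component. In such a field
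\begin{equation}\label{eq:resonance}
t^\alpha Q^s=1\quad\Longleftrightarrow\quad(\alpha,s)\in\mathbb Z\cdot(p+1,r-1)\ .
\end{equation}
The polynomial $P_{r\delta_n^p}$ in $pn$ variables is well defined on $\cC_{p,r}$, see Subsection~\ref{sec:wheel}. As in~\cite{FB}, its value at a point of the curve means the value of this restriction.

\begin{thm}\label{thm:main}
Let $r\ge1$ and let $\bm h=(h_1,\dots,h_n)$ be positive integers with sum $L$.
\begin{enumerate}
\item[(i)] For every $q\neq0,\pm1$, the partition function with $L$ rows of spin $r/2$ and columns of spins $rh_1/2,\dots,rh_n/2$ is given by
\[
\cZ_{(r^L),r\bm h}(\bm x,q\bm y)=\kappa\,\Phi_{r,\bm h}(\bm x,\bm y;q^{-2},q^{2r})\ ,\qquad
\kappa=\frac{q^{(n-1)Lr(r-1)}}{(-q)^{\binom{rL}2}(1-q^2)^{rL}}\ .
\]
\item[(ii)] Let $p\geq\max_jh_j$ and $\yc=(t^{-\alpha}y_j)_{1\le j\le n,\;1\le\alpha\le p-h_j}$. On the curve $\cC_{p,r}$,
\[
\Phi_{r,\bm h}(\bm x,\bm y;Q,t)=c_{r,\bm h}\,\Gamma(\bm y)\,P_{r\delta_n^p}(\bm x,\yc;Q,t)\ ,
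\]
where
\[
\Gamma(\bm y)=\prod_{i<j}\epsilon_j\,\frac{\prod_{\alpha=1}^{h_i}g_\alpha(w_i,w_j)}{\prod_{\alpha=1}^{p-h_j}g_\alpha(w_i,w_j)}\ ,\qquad
\epsilon_j=(-1)^{rh_j}t^{-r\binom{h_j+1}2}Q^{-h_j\binom r2}\ .
\]
\end{enumerate}
\end{thm}

Take $r=\ell$ and $\bm h=(1^n)$. Part (i) says that, for every $q$, the partition function $\cZ_{n,\ell}$ is given by~\eqref{eq:F} and the Macdonald expansion~\eqref{eq:series}, the parameters being specialized after summation. Part (ii) with $p=2$ says that $F_{n,\ell}(\bm x,t\bm y)$ is a constant multiple of $P_{\ell\delta_n^2}(\bm x,\bm y)$ on all of $\cC_{2,\ell}$. For larger $p$, the choice $h_j=p-1$ leaves all $pn$ variables of the Macdonald polynomial free:

\begin{cor}\label{cor:rodrigues}
Let $p\geq2$ and $\bm h=((p-1)^n)$, and let $\epsilon$ be the common value of the $\epsilon_j$. On $\cC_{p,r}$,
\begin{equation}\label{eq:rodrigues}
P_{r\delta_n^p}(\bm x,t^{-1}\bm y;Q,t)=
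\frac{\Phi_{r,\bm h}(\bm x,\bm y;Q,t)}{\epsilon^{\binom n2}\prod_{\alpha=1}^{p-1}(t^\alpha;Q)_r^{\,n}\ \prod_{i<j}\prod_{\alpha=2}^{p-1}g_\alpha(w_i,w_j)}\ .
\end{equation}
In particular, for every $n$, the restriction of $P_{r\delta_n^p}$ to $\cC_{p,r}$ is regular at each point where $t^\alpha Q^s\neq1$ for $1\le\alpha\le p-1$ and $0\le s\le r-1$.
\end{cor}

\begin{proof}
The formula is a case of Theorem~\ref{thm:main}(ii). The coefficients of $\Phi_{r,\bm h}$ are Laurent polynomials in $Q,t$. They remain so after exact division by the linear factors of the $g_\alpha(w_i,w_j)$, whose coefficients are monomials in $Q,t$.
\end{proof}

To prove Theorem~\ref{thm:main}, we show that the partition function and the Macdonald polynomial both lie in $V_{r,\bm h}$. By Lemma~\ref{lem:unique}, it then suffices to compare each of them with $\Phi_{r,\bm h}$ at $\bm x=\yh$.

\subsection{The wheel condition and Macdonald polynomials}\label{sec:wheel}

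\begin{defi}[Wheel condition]
A symmetric polynomial satisfies the wheel condition on $\cC_{p,r}$ if it vanishes whenever $p+1$ of its variables are equal to
\[
Q^{b_0}u,\ tQ^{b_1}u,\ \dots,\ t^pQ^{b_p}u\qquad\text{with}\quad0\le b_0\le\dots\le b_p<r\ ,
\]
for some $u$. We call such a sequence a wheel.
\end{defi}

\begin{thm}[{\cite[Lemma~2.3 and Theorem~2.4]{FJMM}}]\label{thm:FJMM}
Let $r\geq2$, and let $\lambda=(\lambda_1,\dots,\lambda_K)$ be a partition with $\lambda_i-\lambda_{i+p}\geq r$ for $1\le i\le K-p$. Then $P_\lambda(z_1,\dots,z_K;Q,t)$ is well defined on $\cC_{p,r}$ and satisfies the wheel condition there.
\end{thm}

This applies to $\lambda=r\delta_n^p$. We also need $r=1$. The wheel condition for staircase Schur polynomials is known (see~\cite{DFZJ,BCS}), and we include the short argument.

\begin{lemma}\label{lem:schur}
On $\cC_{p,1}$ the polynomial $P_{\delta_n^p}$ in $pn$ variables is well defined, equals the Schur polynomial $s_{\delta_n^p}$, and satisfies the wheel condition.
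\end{lemma}

\begin{proof}
Put $\mu=\delta_n^p$. Up to sign, $\Delta(\bm z)s_\mu(\bm z)=\det(z_i^e)$, where $e$ runs over the integers $0\le e<(p+1)n$ with $e\not\equiv-1\pmod{p+1}$. For these $e$ we have $\sum_{\alpha=0}^pt^\alpha(t^\alpha u)^e=0$. The rows belonging to a wheel are thus linearly dependent, and $s_\mu$ satisfies the wheel condition.

Multiplication by $t$ permutes a wheel cyclically. Hence $A_I$ vanishes on it unless $I$ contains all or none of its variables, and in those cases $T_I$ maps it to a wheel. So the coefficients of $D(X)s_\mu$ in $X$ satisfy the wheel condition. By triangularity they have partial degree at most $n-1$, so they lie in $V_{1,(p^n)}$, as does $s_\mu$. Lemma~\ref{lem:unique} and the coefficient of $m_\mu$ give $D(X)s_\mu=d_\mu(X)s_\mu$.

For indeterminate $Q,t$ we have
\[
P_\mu=\prod_{\nu<\mu}\frac{D(X)-d_\nu(X)}{d_\mu(X)-d_\nu(X)}\ s_\mu\ .
\]
On $\cC_{p,1}$ the parameter $Q$ is transcendental and $t$ is a root of unity, so $d_\nu(X)$ determines $\nu$. No denominator vanishes there, and each factor fixes $s_\mu$.
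\end{proof}

The next formula is a factorization of the kind studied in~\cite{CDL}.

\begin{lemma}\label{lem:strings}
Let $w_1,\dots,w_n$ be indeterminates. On $\cC_{p,r}$,
\[
P_{r\delta_n^p}\bigl((t^{-\alpha}w_j)_{1\le j\le n,\;1\le\alpha\le p}\bigr)=\prod_{i<j}\prod_{\alpha=1}^pg_\alpha(w_i,w_j)\ .
\]
\end{lemma}

\begin{proof}
Suppose $t^{-\alpha}w_i=Q^sw_j$ with $i<j$, $1\le\alpha\le p$ and $0\le s<r$. Then the variables include the wheel $t^{-p}w_j,\dots,t^{-1}w_j,Q^sw_j$, so the left side vanishes. By~\eqref{eq:resonance}, the $pr\binom n2$ linear factors on the right are pairwise non-proportional. The left side is homogeneous of degree $pr\binom n2$, so it is a constant multiple of the right side.

We compare the coefficients of $\prod_iw_i^{pr(n-i)}$. Put $\mu=r\delta_n^p$, and let $\bm z^\nu$ be a monomial of $P_\mu$ that contributes. Its exponents on the $i$-th string add up to $pr(n-i)$. If $\nu$ agrees with $\mu$ on the first $i-1$ strings, dominance bounds every remaining exponent by $r(n-i)$. So $\nu$ agrees with $\mu$ on the $i$-th string too, and by induction $\nu=\mu$. The coefficient is therefore $t^{-r\binom{p+1}2\binom n2}$ on both sides.
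\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $G(\bm x)=P_{r\delta_n^p}(\bm x,\yc)$. It is symmetric, of partial degree at most $r(n-1)$. The variables $t^{h_j-p}y_j,\dots,t^{-1}y_j$ of $\yc$, followed by a chain at $y_j$, form a wheel. Hence $G\in V_{r,\bm h}$, by Theorem~\ref{thm:FJMM} or Lemma~\ref{lem:schur}. Condition~\eqref{eq:nondeg} follows from~\eqref{eq:resonance}, since $h_j\le p$.

The union of $\yh$ and $\yc$ consists of the $t^{-\alpha}w_j$ with $1\le\alpha\le p$. So $G(\yh)$ is the nonzero product in Lemma~\ref{lem:strings}. By Proposition~\ref{prop:Phi} and Lemma~\ref{lem:unique},
\[
\Phi_{r,\bm h}=c_{r,\bm h}\prod_{i<j}\frac{\prod_{\alpha=1}^{h_i}g_\alpha(w_i,w_j)\prod_{\alpha=1}^{h_j}g_\alpha(w_j,w_i)}{\prod_{\alpha=1}^pg_\alpha(w_i,w_j)}\cdot G\ .
\]
The relation $t^{p+1}Q^{r-1}=1$ gives
\[
t^{-\alpha}w-Q^su=-t^{-\alpha}Q^{s-r+1}\bigl(t^{-(p+1-\alpha)}u-Q^{r-1-s}w\bigr)\ .
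\]
Thus $g_\alpha(w,u)=(-1)^rt^{-r\alpha}Q^{-\binom r2}g_{p+1-\alpha}(u,w)$, and the product above equals $\Gamma(\bm y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
It suffices to treat $q$ as an indeterminate. Put $\tau=q^2$.

We first recover the identity of~\cite{KN,War} in our normalization. By~\eqref{eq:IK},
\[
\cZ_M(\bm\xi,q\bm v)=\frac{q^{-\binom M2}}{\Delta(\bm\xi)\Delta(\bm v)}\det\Bigl(\prod_{k\neq j}(\xi_i-v_k)(\xi_i-\tau v_k)\Bigr)_{i,j=1}^M\ .
\]
This is symmetric in $\bm\xi$, of partial degree at most $M-1$. It vanishes for $(\xi_1,\xi_2)=(v_j,\tau v_j)$, because two rows are then supported in column $j$. So it lies in $V_{1,(1^M)}$, taken with $t=\tau$. At $\bm\xi=\bm v$ the matrix is diagonal, and the value is $(-q)^{-\binom M2}\prod_{i\neq j}(v_i-\tau v_j)$. By~\eqref{eq:value} and Lemma~\ref{lem:unique},
\[
\cZ_M(\bm\xi,q\bm v)=(-q)^{-\binom M2}(1-\tau)^{-M}F_{M,1}(\bm\xi,\bm v)\big|_{t=\tau}\ .
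\]
Comparing~\eqref{eq:reduced} with~\eqref{eq:Phi}, we obtain for arbitrary spins
\begin{equation}\label{eq:Z-Phi1}
\cZ_{\bm k,\bm\ell}(\bm x,q\bm y)=(-q)^{-\binom M2}(1-q^2)^{-M}\,\Phi_{1,\bm\ell}(\xb,\bm y)\big|_{t=q^2}\ .
\end{equation}

Now let $\bm k=(r^L)$, $\bm\ell=r\bm h$, and $G(\bm x)=\Phi_{1,r\bm h}(\xb,\bm y)|_{t=\tau}$. We claim that $G$ lies in the space $V_{r,\bm h}$ taken with $(Q,t)=(\tau^{-1},\tau^r)$. It is symmetric. Each $x_i$ occurs in $r$ entries of $\xb$, so the partial degree is at most $r(n-1)$.

A chain at $y_j$ consists of the points $\tau^{r\alpha-b_\alpha}y_j$. If these are among the $x_i$, then $\xb$ contains $\tau^ey_j$ for every integer $e$ in the intervals
\[
[\,r\alpha-b_\alpha,\ r\alpha-b_\alpha+r-1\,]\ ,\qquad 0\le\alpha\le h_j\ .
\]
The first interval starts at or below $0$ and the last ends at or above $rh_j$. There is no gap between consecutive intervals, because $b_\alpha\le b_{\alpha+1}$. So $\xb$ contains $y_j,\tau y_j,\dots,\tau^{rh_j}y_j$, and $G$ vanishes by Proposition~\ref{prop:Phi} applied to $\Phi_{1,r\bm h}$. This proves the claim.

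Condition~\eqref{eq:nondeg} holds, since $t^\alpha Q^s=\tau^{r\alpha-s}$ and $r\nmid s$. The numbers $w_j=\tau^{rh_j}y_j$ are the same for $\Phi_{1,r\bm h}$ and for $\Phi_{r,\bm h}$. With $\yh=(\tau^{r\alpha}y_j)_{0\le\alpha<h_j}$, formula~\eqref{eq:value} gives
\[
G(\yh)=\prod_{u\in\yh}\prod_{s=0}^{r-1}\Bigl((\tau^su)^{-1}\prod_{j=1}^n(\tau^su-w_j)\Bigr)
=\tau^{(n-1)L\binom r2}\,\Phi_{r,\bm h}(\yh,\bm y;\tau^{-1},\tau^r)\ .
\]
By Lemma~\ref{lem:unique} the same proportionality holds for all $\bm x$. Together with~\eqref{eq:Z-Phi1}, where $M=rL$, this is the assertion.
\end{proof}

\section{Roots of unity}\label{sec:roots}

We write $\doteq$ for equality up to a factor $\pm q^e$, $e\in\mathbb Z$, which does not depend on the spectral parameters. In each case the factor can be read off from Theorem~\ref{thm:main} and~\eqref{eq:Z-Phi1}.

\subsection{Arbitrary spins}

\begin{thm}\label{thm:schur}
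Let $q^2$ be a primitive $N$-th root of unity, $N\geq2$, and let the spins $\bm k,\bm\ell$ be arbitrary. If some $\ell_j\geq N$, then $\cZ_{\bm k,\bm\ell}=0$. Otherwise
\[
\cZ_{\bm k,\bm\ell}(\bm x,\bm y)\doteq\prod_{j=1}^n[\ell_j]_{q^2}!\ \prod_{i<j}\frac{\prod_{s=-\ell_i}^{\ell_j}(y_i-q^{2s}y_j)}{y_i^N-y_j^N}\ \ s_{\delta_n^{N-1}}(\xb,\bm y^*)\ ,
\]
where $\bm y^*=(q^{2a-1}y_j)_{1\le j\le n,\;\ell_j<a<N}$.
\end{thm}

\begin{proof}
We use~\eqref{eq:Z-Phi1} and put $t=q^2$. If some $\ell_j\geq N$, then $c_{1,\bm\ell}=\prod_j(t;t)_{\ell_j}=0$. In this case $\Phi_{1,\bm\ell}=0$, by Proposition~\ref{prop:Phi} and Lemma~\ref{lem:unique}.

Otherwise we apply Theorem~\ref{thm:main}(ii) with $r=1$, $\bm h=\bm\ell$ and $p=N-1$, followed by Lemma~\ref{lem:schur}. We have $c_{1,\bm\ell}=(1-t)^M\prod_j[\ell_j]_t!$, and $\yc$ becomes $\bm y^*$ when $\bm y$ is replaced by $\bm y/q$. The factor of $\Gamma$ indexed by $i<j$ is, up to a sign and a power of $t$,
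\[
\frac{\prod_{s=\ell_j-\ell_i+1}^{\ell_j}(y_i-t^sy_j)}{\prod_{s=\ell_j-\ell_i+1}^{N-1-\ell_i}(y_i-t^sy_j)}\ .
\]
Multiplying numerator and denominator by $\prod_{s=-\ell_i}^{\ell_j-\ell_i}(y_i-t^sy_j)$ gives the stated form.
\end{proof}

\begin{rmk}
The Schur polynomial does not distinguish a column of spin $\ell/2$ and parameter $y$ from a row of spin $(N-1-\ell)/2$ and parameter $q^{2\ell+1}y$. If all rows have spin $k/2$, all columns have spin $\ell/2$ and $N=k+\ell+1$, it is therefore symmetric in the whole set $\{\bm x,q^{2\ell+1}\bm y\}$. At the combinatorial point the prefactor is constant and $\bm y^*=\yb$, so that
\[
\cZ_{n,\ell}(\bm x,\bm y)\doteq([\ell]_{q^2}!)^n\,s_{\delta_n^{2\ell}}(\xb,\yb)\ .
\]
In this form the $S_{2n}$ symmetry found in~\cite{FB} is evident.
\end{rmk}

\subsection{A combinatorial point for every staircase}

\begin{thm}\label{thm:points}
Let $p\geq2$, $r\geq1$ and $\ell=(p-1)r$, and let $q^2$ be a primitive $(pr+1)$-th root of unity. Then $(q^2,q^{-2r})$ lies on $\cC_{p,r}$, and the restriction of $P_{r\delta_n^p}$ to this curve is regular there. The partition function with $(p-1)n$ rows of spin $r/2$ and $n$ columns of spin $\ell/2$ is
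\[
\cZ_{\bm k,\bm\ell}(\bm x,\bm y)\doteq([\ell]_{q^2}!)^n\prod_{i<j}\prod_{a=r+1}^{\ell}(y_i-q^{2a}y_j)\ \ P_{r\delta_n^p}(\bm x,q^{-2r-1}\bm y;q^2,q^{-2r})\ .
\]
\end{thm}

\begin{proof}
Both $\cC_{p,r}$ and $P_{r\delta_n^p}$ are invariant under inversion of the parameters. So we may work at $(Q,t)=(\tau^{-1},\tau^r)$, where $\tau=q^2$. There $t^{(p+1)/d}Q^{(r-1)/d}=\tau^{(pr+1)/d}$ is a primitive $d$-th root of unity, and the point is on the curve.

For $1\le\alpha\le p-1$ and $0\le s<r$, the numbers $t^\alpha Q^s=\tau^{r\alpha-s}$ run once through $\tau,\tau^2,\dots,\tau^\ell$. None of them is $1$, so Corollary~\ref{cor:rodrigues} gives regularity, and~\eqref{eq:rodrigues} holds at this point. The same enumeration gives
\[
\prod_{\alpha=1}^{p-1}(t^\alpha;Q)_r=(1-\tau)^\ell[\ell]_\tau!\ ,\qquad
\prod_{\alpha=2}^{p-1}g_\alpha(w_i,w_j)\doteq\prod_{a=r+1}^\ell(y_i-\tau^ay_j)\ .
\]
Now combine~\eqref{eq:rodrigues} with Theorem~\ref{thm:main}(i), and replace $\bm y$ by $\bm y/q$.
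\end{proof}

\begin{cor}\label{cor:FB}
Formula~\eqref{eq:FB} holds for every primitive $(2\ell+1)$-th root of unity $q$, with
\[
\gamma_{n,\ell}=\Bigl((-1)^{\binom\ell2}q^{(2n-3)\binom\ell2}[\ell]_{q^2}!\Bigr)^n\neq0\ .
\]
\end{cor}

\begin{proof}
Take $p=2$ and $r=\ell$ above. By Theorem~\ref{thm:main} the constant is $\kappa\,c_{\ell,(1^n)}\,\epsilon^{\binom n2}$, where $c_{\ell,(1^n)}=(q^2;q^2)_\ell^{\,n}$ and $\epsilon=(-1)^\ell q^{-\ell(\ell+1)}$. It reduces to the stated value by $\binom{\ell n}2=n\binom\ell2+\ell^2\binom n2$ and $q^{2\ell+1}=1$.
\end{proof}

This agrees with the leading coefficient computed in~\cite[Appendix~B]{FB}.

\subsection{The converse}

\begin{thm}\label{thm:converse}
Let $n\geq2$ and $q\neq0,\pm1$. Then $\cZ_{n,\ell}(\bm x,\bm y)$ is a nonzero symmetric polynomial in its $2n$ variables if and only if $q$ is a primitive $(2\ell+1)$-th root of unity. In particular, for no other $q$ is it a nonzero multiple of a Macdonald polynomial in $\{\bm x,\bm y\}$.
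\end{thm}

\begin{proof}
Corollary~\ref{cor:FB} gives one direction. For the other, assume that $\cZ_{n,\ell}$ is nonzero and symmetric. By Theorem~\ref{thm:schur}, the set $S=\{q^2,q^4,\dots,q^{2\ell}\}$ does not contain $1$.

For indeterminate $Q,t$, set $x_j=y_j$ for $j\geq2$ in $F_{n,\ell}(\bm x,\bm y)$. By Proposition~\ref{prop:Phi}, the result has degree at most $\ell(n-1)$ in $x_1$. It vanishes at the $\ell(n-1)$ points $tQ^sy_j$, with $j\geq2$ and $0\le s<\ell$, and its value at $x_1=y_1$ is~\eqref{eq:value}. It is therefore equal to
\[
(t;Q)_\ell^{\,n}\prod_{s=0}^{\ell-1}\Bigl(\prod_{j\geq2}(x_1-tQ^sy_j)\prod_{i\geq2}\prod_{j\neq i}(y_i-tQ^sy_j)\Bigr)\ .
\]
Theorem~\ref{thm:main}(i) turns this into
\[
\cZ_{n,\ell}\bigl((u,y_2,\dots,y_n),(u',qy_2,\dots,qy_n)\bigr)=E\prod_{j=2}^n\prod_{a=1}^\ell(u-q^{2a}y_j)(u'-q^{1-2a}y_j)\ ,
\]
where $E$ does not depend on $u,u'$, and $E\neq0$ because $1\notin S$.

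Symmetry in $u$ and $u'$ forces $S=q^{-2\ell-1}S$. Now $q^2$ is the only element $\sigma\in S$ with $\sigma/q^2\notin S$, so a multiplication that preserves $S$ must fix $q^2$. Hence $q^{2\ell+1}=1$. The order of $q$ divides $2\ell+1$ and exceeds $\ell$, so it is $2\ell+1$.
\end{proof}

\section{Final remarks}

\subsection{Gaudin functions}

In~\cite[Section~5.2]{FB}, Lascoux's Gaudin function~\cite{Las},
\[
\frac{\prod_{i,j}\prod_{s=0}^r(x_i-t^sy_j)}{\Delta(\bm x)\Delta(\bm y)}\det\left(\frac1{\prod_{s=0}^r(x_i-t^sy_j)}\right)_{i,j=1}^n ,
\]
is mentioned as a different generalization of~\eqref{eq:IK}. It belongs to the same family. The argument used for $\cZ_M$ in the proof of Theorem~\ref{thm:main}(i) shows that it lies in $V_{r,(1^n)}$ for $Q=t$, and that it equals $(-1)^{\binom n2}(t;t)_r^{-n}F_{n,r}|_{Q=t}$. The two generalizations are thus the restrictions of $F_{n,r}$ to the curves $t=Q$ and $t=Q^{-r}$.

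\subsection{Jack polynomials}

Let $p,r\geq2$ with $\gcd(p+1,r-1)=1$, and put $\theta=-(r-1)/(p+1)$. The Jack polynomials $P^{(1/\theta)}_{r\delta_n^p}$ are the clustered quantum Hall states of Bernevig and Haldane~\cite{BH}. Set $L=(p-1)n$, $\Pi_0=\prod_{i,j}(1-v_j/x_i)^{-\theta}$ and
\[
\cD_0=\frac1{v_1\cdots v_L\,\Delta(\bm v)}\det\Bigl(v_i^{L-j}\bigl(v_i\partial_{v_i}+(L-j)\theta\bigr)\Bigr)_{i,j=1}^L\ .
\]
For $(Q,t)=(e^\varepsilon,e^{\theta\varepsilon})$ and $\varepsilon\to0$ we have $\Pi\to\Pi_0$ and $(-\varepsilon)^{-L}\cD\to\cD_0$. Then~\eqref{eq:rodrigues} becomes
\[
P^{(1/\theta)}_{r\delta_n^p}(\bm x,\bm y)=
\frac{(-1)^{r(p-1)\binom n2}\prod_{i,j}(x_i-y_j)^r}{\Delta(\bm y)^{r(p-2)}\prod_{\alpha=1}^{p-1}\prod_{s=0}^{r-1}(\alpha\theta+s)^n}\cdot\frac{\cD_0^r\Pi_0}{\Pi_0}\bigg|_{\bm v=\yh}\ ,
\]
where $\yh$ now lists each $y_j$ exactly $p-1$ times.

\subsection{Open questions}

For rows of spin $k/2$ and columns of spin $\ell/2$, where neither of $k,\ell$ divides the other, we have the Schur formula of Theorem~\ref{thm:schur} but no analogue of Theorem~\ref{thm:points}. We do not know a lattice model that produces $\Phi_{r,\bm h}$ for $r\geq2$ and independent $Q$ and $t$. The problem posed in~\cite[Section~5.1]{FB}, of interpreting the homogeneous value of $\cZ_{n,\ell}$ combinatorially, is not addressed here.

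\appendix

\section{Uniqueness}\label{app:unique}

Here we prove Lemma~\ref{lem:unique}. We alternately specialize a variable and divide by a linear factor, as is customary for interpolation polynomials~\cite{Kno}. For the induction, each $y_j$ is given its own value of $r$.

A \emph{datum} is a list of triples $(y_j,h_j,r_j)$, $1\le j\le n$, with $n\ge1$, $h_j\geq1$ and $0\le r_j\le r$. The $y_j$ are algebraically independent over $\mathbb K$, and~\eqref{eq:nondeg} is assumed. Chains at $y_j$ are as in Definition~\ref{def:V}, with $r_j$ in place of $r$; there are none if $r_j=0$. A symmetric polynomial in $L=\sum h_j$ variables is \emph{compatible} with the datum if it vanishes on all chains.

Let $G$ be compatible, let $n\geq2$, and let $j$ be such that $r_j\geq1$. We use two operations.

\medskip\noindent\emph{Restriction.}
If $h_j\geq2$, put $R_jG=G|_{x_L=y_j}$. This is compatible with the datum in which the $j$-th triple is replaced by $(ty_j,h_j-1,r_j)$, because $y_j$ followed by a new chain is an old chain.

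If $h_j=1$, then $G|_{x_L=y_j}$ vanishes at $x_i=tQ^by_j$ for $0\le b<r_j$. These points are distinct by~\eqref{eq:nondeg}, so
\[
R_jG=\frac{G|_{x_L=y_j}}{\prod_{i<L}\prod_{b=0}^{r_j-1}(x_i-tQ^by_j)}
\]
is a polynomial, and the bound on the partial degree drops by $r_j$. The denominator does not vanish identically on the chains at the other $y_i$. Hence $R_jG$ is compatible with the datum in which the $j$-th triple is deleted.

\medskip\noindent\emph{Division.}
If $R_jG=0$, then by symmetry $G=\prod_{i=1}^L(x_i-y_j)\cdot S_jG$ for a symmetric polynomial $S_jG$. It is compatible with the datum in which the $j$-th triple is replaced by $(Qy_j,h_j,r_j-1)$. Indeed, a new chain at $Qy_j$ is an old chain with $b_0\geq1$, and none of its entries equals $y_j$, by~\eqref{eq:nondeg}. The chains at the other $y_i$ do not contain $y_j$ either.

\begin{lemma}\label{lem:zero}
A compatible polynomial $G$ of partial degree less than $\sum_jr_j-\min_jr_j$ is zero.
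\end{lemma}

\begin{proof}
We use induction on $L+\sum_jr_j$. If $n=1$, or if all $r_j$ are zero, the degree is negative and $G=0$. Otherwise choose $j$ with $r_j$ maximal.

If $h_j\geq2$, restriction does not change the $r_i$. If $h_j=1$, it lowers both the degree bound and $\sum_ir_i$ by $r_j$, and it leaves $\min_ir_i$ unchanged because $r_j$ is maximal. In both cases $R_jG=0$ by induction.

Division lowers the degree bound and $\sum_ir_i$ by one, and it does not increase $\min_ir_i$. So $S_jG=0$ by induction, and $G=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
We use induction on $L$. Let $G\in V_{r,\bm h}$ with $G(\yh)=0$. If $n=1$, then $G$ is constant, hence zero.

Let $n\geq2$. The polynomial $R_1G$ belongs to the space of Definition~\ref{def:V} for the restricted datum. The point $\yh$ of that datum is the old one with the entry $y_1$ removed. So $R_1G$ vanishes there; when $h_1=1$, the denominator of $R_1G$ is nonzero at this point because the $y_j$ are independent. By induction $R_1G=0$.

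Now $S_1G$ is compatible with a datum whose $r_j$ are $r-1,r,\dots,r$, so that $\sum_jr_j-\min_jr_j=r(n-1)$. Its partial degree is at most $r(n-1)-1$. Lemma~\ref{lem:zero} gives $S_1G=0$, and hence $G=0$.
\end{proof}

\end{document}
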